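# The Dirac spectrum in a Schwarzschild background: a convergent variational method and the strong-coupling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complex bound-state energies of the Dirac equation in a Schwarzschild background beyond the range of the minimax method of Cáceres and Doran, which is unproved and fails at a coupling of about $\alpha=0.4$. We give a finite-basis method of the same form and prove that, for every $\alpha$, it converges to all of the bound-state energies, has no spurious limits, and respects charge conjugation exactly. We then find all the states of bounded energy for fixed angular number $k$ as $\alpha\to\infty$. Up to charge conjugation they form an infinite ladder, given by an explicit formula with error $O(\alpha^{-5/3})$, together with exactly one further state when $k<0$. The energy of this state tends to $4|k|mc^2$, and its decay rate tends to zero as $\alpha^{-4/3}$.

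## 1 Introduction

A finite-basis expansion reduces an eigenvalue problem to one of linear algebra. For a Hermitian Hamiltonian bounded from below, the reduction is controlled by the Hylleraas–Undheim theorem. For the Dirac equation it can produce spurious roots [1, 2], and Talman's minimax principle [3] was designed to restore control. A black hole adds a second difficulty. The interaction is not Hermitian, and the bound-state energies are complex.

For a fermion of mass $m$ and a hole of mass $M$, the spectrum depends on the coupling $\alpha=GMm/\hbar c$ and on a non-zero integer $k$. Lasenby *et al.* [4] computed it by shooting, up to $\alpha\approx6$. Cáceres and Doran [5] applied Talman's method, assuming that its matrix equation remains valid without Hermiticity. They found good agreement with shooting at weak coupling. They also found a spurious root, decay rates which violate charge conjugation, and a breakdown near $\alpha=0.4$. They singled out large coupling as an open problem, since astrophysical values begin near $10^{15}$.

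Later work has followed three lines. Dolan and Dempsey [6] adapted Leaver's continued fractions [7], which give accurate numerical roots one at a time. Matched expansions have been carried to high order for $\alpha\ll1$ [8, 9]. WKB methods [6, 10] treat states trapped in a potential well, which at large coupling requires $|k|\gtrsim\sqrt{12}\,\alpha$. We know of no convergence theorem for a variational treatment of this problem, and of no determination of the spectrum at large $\alpha$ and fixed $k$, where there is no well.

In this paper we supply both. Theorem 1 shows that a suitable generalized eigenvalue problem converges to exactly the bound-state spectrum at every coupling, and gives the rate. Theorem 2 gives the whole spectrum in any bounded region at strong coupling, including the infinitely many levels near $mc^2$. It also reveals a long-lived normalizable state with energy close to $4|k|mc^2$, which appears not to have been noticed. All results are analytic.

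## 2 The finite-basis method

Consider an equation ${\bf H}Y=E\,{\bf O}Y$ for a two-component function on $x>0$, with ${\bf O}$ positive. When ${\bf H}$ is not Hermitian, the appropriate Rayleigh quotient is

$$\frac{(Z,{\bf H}Y)}{(Z,{\bf O}Y)},\qquad (Z,Y)=\int_0^\infty Z^\dagger Y\,dx, \tag{1}$$

with $Z$ and $Y$ varied independently. We fix any $\lambda>0$ and take the orthogonal Laguerre functions $\ell_n=e^{-\lambda x}L_n(2\lambda x)$. Let $V_N$ be the space of functions whose two components are combinations of $\ell_0,\dots,\ell_{N-1}$. Variation of (1) on $V_N$ leads to

$${\bf h}\,c=E\,{\bf o}\,c, \tag{2}$$

where ${\bf h}$ and ${\bf o}$ are the $(2N\times2N)$ matrices of ${\bf H}$ and ${\bf O}$. All the matrix elements that we need follow from

$$\begin{aligned}2\lambda x\,\ell_n&=(2n+1)\ell_n-(n+1)\ell_{n+1}-n\ell_{n-1},\\ (2x\partial_x+1)\ell_n&=(n+1)\ell_{n+1}-n\ell_{n-1},\\ \partial_x\ell_n&=-\lambda\ell_n-2\lambda(\ell_0+\dots+\ell_{n-1}).\end{aligned} \tag{3}$$

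## 3 Black hole interaction

We set $\hbar=c=m=1$. The radial equation of [4, 5] is

$$\begin{pmatrix}1+H_1&\frac{k-1}{r}-\partial_r\\ \frac{k+1}{r}+\partial_r&-1+H_1\end{pmatrix}\begin{pmatrix}g\\ f\end{pmatrix}=E\begin{pmatrix}g\\ f\end{pmatrix},\qquad H_1=iv\Big(\partial_r+\frac{3}{4r}\Big), \tag{4}$$

where $v=\sqrt{2\alpha/r}$, and $k=-1$ labels the $S_{1/2}$ states. We put $x=r-2\alpha$ and pass to Eddington–Finkelstein time by writing

$$g-if=e^{iE\vartheta}\sqrt{\frac{1+v}{r}}\;a,\qquad g+if=\frac{e^{iE\vartheta}\,b}{\sqrt{r(1+v)}},\qquad \frac{d\vartheta}{dr}=\frac{v}{1+v}. \tag{5}$$

This substitution preserves regularity at the horizon and exponential decay at infinity. With $Y=(a,b)^t$, equation (4) becomes ${\bf H}Y=E\,{\bf O}Y$, where

$${\bf H}=\begin{pmatrix}-i(x\partial_x+\frac12)&r-ik\\ r+ik&i(r\partial_x+\frac12)\end{pmatrix},\qquad {\bf O}=\begin{pmatrix}r+2\alpha&0\\0&r\end{pmatrix}. \tag{6}$$

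These are the operators that we use in (2). We have ${\bf H}-E{\bf O}=\mathrm{diag}(-i,i)\,\mathcal L$, with

$$\mathcal L=(x+T)(\partial_x-A)-B,\qquad A=\begin{pmatrix}iE&-i\\ i&-iE\end{pmatrix},\qquad B=\begin{pmatrix}\beta&-k-2i\alpha\\-k&-\frac12\end{pmatrix}, \tag{7}$$

where $T=\mathrm{diag}(0,2\alpha)$ and $\beta=-\frac12+4i\alpha E$.

Let $\Omega$ be the complex plane with the continua $(-\infty,-1]$ and $[1,\infty)$ removed. On $\Omega$ we define

$$q=\sqrt{1-E^2},\qquad \eta=E+iq,\qquad \nu=\frac{\alpha\eta^2}{q}=\frac{\alpha(2E^2-1)}{q}+2i\alpha E,\qquad \gamma=\nu-\tfrac12, \tag{8}$$

with $\Re q>0$. Note that

$$\frac{d\nu}{dE}=\frac{\alpha\eta^2(E-2iq)}{q^3}\neq0\quad\text{in }\Omega. \tag{9}$$

The equation $\mathcal LY=0$ has three singular points. The exponents are $0$ and $-\frac12$ at the origin, and $0$ and $\beta$ at the horizon. At infinity, $A$ has eigenvalues $\pm q$. The projector $\Pi=(q-A)/2q$ for the eigenvalue $-q$ satisfies $\mathrm{tr}\,B\Pi=\gamma$. The standard theory of irregular singular points [11] therefore gives a unique solution, holomorphic in $E$, such that

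$$Y_+=e^{-qx}x^\gamma\big[(\eta,1)^t+O(1/x)\big] \tag{10}$$

in closed subsectors of $|\arg(qx)|<3\pi/2$. There is a corresponding solution $Y_-$ which decays along the negative real axis.

As in [4, 5], $E\in\Omega$ is a *bound-state energy* if $Y_+$ is analytic at the horizon. To define multiplicities, let $Y_{\rm in}$ be the power-series solution at $x=0$ with $b(0)=(2\alpha)^{-1/2}/\Gamma(-\beta)$. The gamma function cancels the poles of the recursion, so $Y_{\rm in}$ is entire in $E$. Every Wronskian is a constant multiple of $w=x^\beta r^{-1/2}$, and we set

$$J(E)=\det(Y_+,Y_{\rm in})/w. \tag{11}$$

Either $Y_{\rm in}$ spans the solutions analytic at the horizon, or it vanishes identically and all solutions are analytic there. The bound-state energies are thus exactly the zeros of $J$, and we count them with their order.

An integration by parts in (6) gives

$$\Im(Y,{\bf H}Y)=-\alpha|b(0)|^2. \tag{12}$$

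For real $E$, an analytic solution with $b(0)=0$ vanishes identically, so all bound states have $\Im E<0$. Charge conjugation is the symmetry $(a,b,E,k)\mapsto(\bar a,-\bar b,-\bar E,-k)$ of (6).

Since $\Re\beta>-\frac12$ when $\Im E<0$, the solution $Y_+$ is square integrable on $x>0$ for *every* $E$ in the lower half-plane. The bound states are selected by smoothness. Completeness of the basis is therefore not enough to justify equation (2), and a direct argument is needed.

## 4 Convergence for the black hole interaction

We calculate $\det({\bf h}-E{\bf o})$ for large $N$. The starting point, as in the tau method of Lanczos [12], is that $\mathcal L$ maps $V_N$ into $V_{N+1}$. Assume for now that $q\ne\lambda$.

A row vector $\Psi(s)$, holomorphic near $s=\lambda$, defines a linear functional on each $V_N$. It sends $x^je^{-\lambda x}c$ to $(-\partial_s)^j\Psi(\lambda)\,c$ for any constant column $c$. Now

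$$\mathcal L(e^{-sx}c)=-[(x+T)(s+A)+B]\,e^{-sx}c.$$

Differentiating in $s$, we see that the functional annihilates $\mathcal LV_N$ whenever

$$\Psi'=\Psi\,[T+B(s+A)^{-1}]. \tag{13}$$

This equation is singular at $s=\pm q$ and at infinity. It has solutions, holomorphic in $E$, with

$$\Psi_1=s^\beta[(1,0)+O(1/s)],\qquad \Psi_2=e^{2\alpha s}s^{-1/2}[(0,1)+O(1/s)] \tag{14}$$

in closed subsectors of $\Re s>0$. For large $s$ in the closed right half-plane they are bounded by $|s|^C$ and $|s|^Ce^{2\alpha\Re s}$ respectively [11]. By Liouville's formula,

$$\det(\Psi_1,\Psi_2)=e^{2\alpha s}(s-q)^\gamma(s+q)^{\gamma'},\qquad \gamma'=\beta-\tfrac12-\gamma. \tag{15}$$

Write $\Psi[n]\,c$ for the value of the functional on $\ell_nc$. With $t=(s-\lambda)/(s+\lambda)$, the Laguerre generating function reads $\sum\ell_nt^n=e^{-sx}/(1-t)$. Hence $\Psi[n]$ is the coefficient of $t^n$ in $\Psi/(1-t)$, that is,

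$$\Psi[n]=\frac1{2\pi i}\oint\Psi(s)\,\frac{(s+\lambda)^n}{(s-\lambda)^{n+1}}\,ds. \tag{16}$$

Take the matrix of $\mathcal L:V_N\to V_{N+1}$ and append the two unit columns belonging to $\ell_N$. The determinant of this square matrix is a constant multiple of $\det({\bf h}-E{\bf o})$. Replace its first two rows by the combinations of rows given by $\Psi_1$ and $\Psi_2$. This multiplies the determinant by the value of (15) at $s=\lambda$.

The new rows vanish except in the appended columns, where they equal $\Psi_1[N]$ and $\Psi_2[N]$. The complementary minor is block triangular, with diagonal blocks $(n+1)(\lambda+A)/2\lambda$. Therefore

$$\det({\bf h}-E{\bf o})=C_N(\lambda^2-q^2)^N\,\frac{\det(\Psi_1[N],\Psi_2[N])}{(\lambda-q)^\gamma(\lambda+q)^{\gamma'}}, \tag{17}$$

where $C_N\ne0$ is independent of $E$.

We next relate $\Psi_1$ to $J$. Suppose that neither $\beta$ nor $\gamma$ is an integer, which excludes a discrete set of energies. The row vector $\tilde Y=(b_{\rm in}/x,\,-a_{\rm in}/r)/w$ satisfies

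$$\tilde Y\mathcal LY=\partial_x[\tilde Y(x+T)Y]$$

for every smooth $Y$. Its Laplace transform, with the finite part taken at $x=0$, therefore solves (13). The leading term of $\tilde Y$ at $x=0$ is $(1,0)\,x^{-\beta-1}/\Gamma(-\beta)$, so this transform is $\Psi_1$.

Since $\tilde Y(x+T)Y_+=J$, we have at infinity

$$\tilde Y\sim J\,e^{qx}\sum_{j\ge0}u_jx^{-\gamma-1-j},\qquad u_0=\frac{(1,\,-1/\eta)}{2iq},$$

with all $u_j$ holomorphic in $E$. The singular part of the transform at $s=q$ is found term by term. It is $JX$, where

$$X=\sum_{j\ge0}u_j\,\Gamma(-\gamma-j)\,(s-q)^{\gamma+j}. \tag{18}$$

This series converges near $q$, as it is a Frobenius solution of (13). Thus $\Psi_1-JX$ is holomorphic at $s=q$, and so is $\Psi_2-J_2X$ for some coefficient $J_2(E)$.

Now let $D$ be a small closed disc in $\Omega$ on which $q\neq\lambda$, and on whose boundary $\beta$ and $\gamma$ are not integers. Cut the right half of the $s$-plane from $q$ to a fixed point of the imaginary axis, along a path on which $|t|$ increases at a positive rate. We expand the contour in (16) until it consists of a loop around the cut, part of the imaginary axis, and a large semicircle on the right. For $E\in\partial D$ this gives

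$$\Psi_1[N]=JX_N+I_1,\qquad \Psi_2[N]=J_2X_N+I_2. \tag{19}$$

Here $X_N$ is the integral (16) of $X$ around the loop, and $I_1,I_2$ come from the rest of the contour.

All three of $X_N,I_1,I_2$ are holomorphic throughout $D$. For $X_N$ this holds because the poles of (18) at integer $\gamma$ are simple, and their residues are holomorphic at $s=q$, so they contribute nothing to the loop. With $t_q=(q-\lambda)/(q+\lambda)$, we have uniformly on $\partial D$

$$\begin{aligned}X_N&=t_q^{-N}N^{-\gamma-1}(\lambda-q)^\gamma\Big(\frac{\lambda+q}{2\lambda}\Big)^{\gamma+1}[u_0+o(1)],\\ I_1&=O(N^C),\\ I_2&=C'N^{-1/2}e^{4\sqrt{\alpha\lambda N}}\,[(0,1)+o(1)],\end{aligned} \tag{20}$$

where $C'>0$ depends only on $\alpha$ and $\lambda$.

The first estimate is Darboux's formula for an algebraic singularity [13], applied with $s-q=(\lambda-q)(1-t/t_q)/(1-t)$. For the second we give the semicircle radius $N$, so that $|t|^{-N}$ is bounded on the contour. For the third we give it radius $\sqrt{\lambda N/\alpha}$. On this semicircle

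$$2\alpha s-N\log t=4\sqrt{\alpha\lambda N}\cos(\arg s)+O(N^{-1/2}),$$

and Laplace's method applies at $\arg s=0$. The imaginary axis contributes only $O(N^C)$.

By (19), the determinant on the right of (17) equals

$$J\det(X_N,I_2)+J_2\det(I_1,X_N)+\det(I_1,I_2).$$

Using (20) and $|t_q|<1$, and changing $C_N$, we obtain

$$\frac{\det({\bf h}-E{\bf o})}{C_N(\lambda+q)^{2N}N^{-\gamma}}=J\,U_N+O\big(N^Ce^{-4\sqrt{\alpha\lambda N}}\big), \tag{21}$$

where $U_N$ is holomorphic on $D$ and tends to

$$U=\frac{(\lambda+q)^{-\gamma'}}{2iq}\Big(\frac{\lambda+q}{2\lambda}\Big)^{\gamma+1}.$$

The maximum principle extends both the limit and the error bound from $\partial D$ to $D$. The left side of (21) is holomorphic on all of $\Omega$, so the same principle extends its convergence across the points where $q=\lambda$. It therefore converges to $JU$ locally uniformly on $\Omega$, and $U$ has no zeros.

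**Theorem 1.** *Let $\alpha>0$ and $\lambda>0$, and let $k$ be a non-zero integer.*

*(i) Every root of (2) has $\Im E\le0$. The roots for $-k$ are obtained from those for $k$ by $E\mapsto-\bar E$.*

*(ii) Take any bounded open set whose closure lies in $\Omega$ and whose boundary contains no bound-state energy. For all large $N$ it contains equally many roots of (2) and bound-state energies, counted with multiplicity.*

*(iii) If $E_0$ is a bound-state energy of multiplicity $d$ and $q(E_0)\ne\lambda$, then the $d$ roots near it satisfy*

$$|E-E_0|^d\le CN^Ce^{-4\sqrt{\alpha\lambda N}},$$

*with $C$ independent of $N$.*

Part (i) follows from (12) and the invariance of $V_N$ under charge conjugation. Part (ii) is Hurwitz's theorem applied to the limit just found. Part (iii) follows by evaluating (21) at a root. The condition $q(E_0)\neq\lambda$ can fail only if $E_0$ is purely imaginary.

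## 5 The interaction at strong coupling

By charge conjugation it is enough to consider the quadrant $Q=\{\Re E\ge0,\ \Im E<0\}$. We first derive an exact quantization condition and then evaluate it for large $\alpha$. The idea of continuing to $r=0$ and comparing monodromies is borrowed from the work of Motl and Neitzke [14] on highly damped quasinormal modes.

### An exact condition

Continue $Y_+$ to the negative $r$ axis in three ways. Let $Y^\uparrow$ pass above both the horizon and the origin, and let $Y^\downarrow$ pass below both. Let $Y^\sharp$ pass above the horizon and below the origin.

Write $W(Y)=\det(Y,Y_-)$ at a fixed negative $r$. The expansion (10) holds at both $\arg x=\pi$ and $\arg x=-\pi$. It follows that $W(Y^\uparrow)\ne0$ and $W(Y^\downarrow)=-e^{-2\pi i\nu}W(Y^\uparrow)$. If we define $S(E)=-W(Y^\sharp)/W(Y^\uparrow)$, then

$$e^{-2\pi i\nu}-S=\frac{W(Y^\sharp-Y^\downarrow)}{W(Y^\uparrow)}. \tag{22}$$

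For a bound state $Y^\sharp=Y^\downarrow$. Every bound-state energy therefore satisfies

$$e^{-2\pi i\nu(E)}=S(E). \tag{23}$$

For the converse, suppose that $\Re E>0$, so that $\beta$ is not real. Let $Y_{\rm out}=x^\beta[(1,0)^t+O(x)]$ be the singular solution at the horizon. By (11), $Y_+-J\Gamma(-\beta)Y_{\rm out}$ is analytic there. Equation (22) becomes

$$e^{-2\pi i\nu}-S=J\,\Gamma(-\beta)\,(1-e^{-2\pi i\beta})\,\frac{W(Y_{\rm out}^\sharp)}{W(Y^\uparrow)}. \tag{24}$$

Wherever $W(Y^\sharp_{\rm out})\neq0$, the roots of (23) are exactly the bound-state energies, with the same multiplicities.

### Diagonal form

We introduce

$$\rho=\frac r{2\alpha},\qquad \tau=\rho+\log(\rho-1),\qquad F=1-\frac1\rho,\qquad z=F^{-1/2},\qquad p=\sqrt{F-E^2},$$

with principal branches in the upper half of the $\rho$-plane. There $\Im F>0$, so for $E\in Q$ the function $p$ lies in the open first quadrant.

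In terms of the Pauli matrices, $R=x^{-2i\alpha E}(\sqrt x\,a,\sqrt r\,b)^t$ satisfies

$$\frac{dR}{d\tau}=\Big[2\alpha(iE\sigma_3+\sqrt F\sigma_2)-\frac{k\sqrt F}{\rho}\sigma_1\Big]R. \tag{25}$$

Define $\chi$ by $e^\chi=(\sqrt F+E)/p$, with $\chi=0$ at the origin, so that $\tanh\chi=Ez$. Then $iE\sigma_3+\sqrt F\sigma_2=p\,e^{\chi\sigma_1/2}\sigma_2e^{-\chi\sigma_1/2}$. The substitution

$$R=e^{\chi\sigma_1/2}\big[c_+(1,i)^t+c_-(i,1)^t\big]$$

gives $dc_\pm=\pm c_\pm\,d\Theta+c_\mp\Lambda\,dz$, where $\Theta=0$ at the origin and

$$d\Theta=2\alpha p\,d\tau=-\frac{4\alpha z^2\sqrt{1-E^2z^2}}{(1-z^2)^2}\,dz,\qquad \Lambda=-\frac{2k}{1-z^2}-\frac{E}{2(1-E^2z^2)}. \tag{26}$$

The origin $z=0$ is a regular point of this system. The coupling there is $\Lambda(0)=-(E+4k)/2$, and its zero will produce the extra state.

Let $\omega_+=c_+/c_-$ for the solution $Y^\uparrow$, and let $\omega_-=c_-/c_+$ for $Y_-$. These satisfy

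$$d\omega_\pm=\pm2\omega_\pm\,d\Theta+\Lambda(1-\omega_\pm^2)\,dz. \tag{27}$$

Passing below the origin instead of above it leaves the limit of $a$ unchanged and reverses the $r^{-1/2}$ term of $b$. It thus reverses the second component of $R(0)$. At the origin, $R$ is proportional to $(i+\omega_+,\,1+i\omega_+)^t$ for $Y^\uparrow$ and to $(1+i\omega_-,\,i+\omega_-)^t$ for $Y_-$. Hence

$$S=i\,\frac{\omega_+(0)+\omega_-(0)}{1-\omega_+(0)\,\omega_-(0)}. \tag{28}$$

### Estimate of $S$

Fix $k$ and $K$, and put $\epsilon=(3/8\alpha)^{1/3}$. The following estimates are uniform for $E\in Q$ with $|E|\le K$, including energies arbitrarily close to the threshold or to the continuum. The letters $c$ and $C$ now denote positive constants independent of $\alpha$ and $E$.

The function $\tau$ maps the upper half of the $\rho$-plane conformally onto the upper half-plane slit along $i\pi+(-\infty,0]$. The origin goes to $i\pi$. We choose two paths $P_\pm$ starting from this point.

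- The path $P_-$ is the ray $\tau=i\pi+ye^{3\pi i/4}$, $y\geq0$.
- The path $P_+$ is normally the straight segment from $\tau=i\pi$ to $\tau=\pi$. It ends at a real point $\rho_1>1$.
- If $E$ lies in a small fixed neighbourhood of the interval $[0,\sqrt{F(\rho_1)}]\subset[0,1)$, we instead take $P_+$ to be the ray $\tau=i\pi+y$, $y\geq0$.

In each case $\Re(\pm d\Theta)\ge c|d\Theta|$ along $P_\pm$. On the first two paths this holds because $p$ is in the first quadrant. On the third it follows by compactness, since $\arg p\to\pi/4$ at the origin and $p\to q$ at infinity.

On the infinite paths, $\omega_\pm\to0$ at the far end by the asymptotic form of $Y_\pm$. On the segment we need a bound for $\omega_+$ at $\rho_1$. For real $\rho>1$, equation (25) gives

$$\partial_\tau(|R_1|^2-|R_2|^2)=-4\alpha\,\Im E\,|R|^2>0.$$

The decaying solution therefore has $|R_1/R_2|<1$.

The value $\omega_+=\infty$ corresponds to $R_1/R_2=(p+iE)/(i\sqrt F)$. Now $(p+iE)(p-iE)=F$, and both $p$ and $iE$ lie in the closed first quadrant. So this ratio has modulus greater than one at $\rho_1$, on the whole closure of $Q$ apart from the interval $[0,\sqrt{F(\rho_1)}]$. By compactness, $|\omega_+(\rho_1)|\le M_0$ for some constant $M_0$.

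If $z_1$ denotes the far end of $P_\pm$, then (27) gives

$$\omega_\pm(z)=e^{\pm2[\Theta(z)-\Theta(z_1)]}\omega_\pm(z_1)-\int_z^{z_1}e^{\pm2[\Theta(z)-\Theta(z')]}\Lambda\,(1-\omega_\pm^2)\,dz'. \tag{29}$$

The first term is absent on the infinite paths.

Near the origin, $|\Lambda\,dz|\le|\Lambda(0)||dz|+C\alpha^{-1}|d\Theta|$, and the exponential in the integral is at most $e^{-c\alpha l^3}$, where $l$ is the arc length from $z$ to $z'$. On the rest of each path, $|\Lambda\,dz|\le C\alpha^{-1}|d\Theta|$. To check this at infinity we use

$$\Lambda\,dz=\sqrt F\Big(-\frac k\rho+\frac{E}{4\rho^2p^2}\Big)d\tau,$$

together with $|p|^2\ge\Im F\ge c/|\rho|$ on $P_-$ and $|p|\ge c$ on the horizontal ray. It follows that

$$\int_z^{z_1}\big|e^{\pm2[\Theta(z)-\Theta(z')]}\Lambda\,dz'\big|\le C\mu,\qquad \mu=\epsilon|E+4k|+\epsilon^3. \tag{30}$$

As long as $|\omega_\pm|\le M_0+1$, the integral in (29) is $O(\mu)$. For large $\alpha$ this bound on $\omega_\pm$ therefore persists, by continuity, from the far end to the origin. So $\omega_\pm$ equals the first term of (29) plus $O(\mu)$.

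We insert this into (29) at $z=0$. The terms containing $\omega_+(z_1)$ are $O(|e^{-2\Theta(z_1)}|)=O(e^{-c\alpha})$, and we find

$$\omega_\pm(0)=-\int_{P_\pm}e^{\mp2\Theta}\Lambda\,dz+O(\mu^3). \tag{31}$$

To evaluate the integrals, define $\xi=z+O(z^3)$ near the origin by $2\Theta=-(\xi/\epsilon)^3$. This is an odd function of $z$, independent of $\alpha$. Since $\Lambda$ is even, we can write $\Lambda\,dz=G\,d\xi$ with

$$G=G_0+G_2\xi^2+G_4\xi^4+\cdots,\qquad G_0=-\tfrac12(E+4k).$$

At $E=E_k\equiv-4k$, equation (26) gives

$$G=\tfrac12E_k(1-E_k^2)\,\xi^2\,(1-z^2)(1-E_k^2z^2)^{-3/2}.$$

Hence, for general $E$,

$$G_4=-\tfrac14E_k(E_k^2-1)(3E_k^2-2)+O(|E+4k|).$$

Near the origin $\tau-i\pi\sim-\rho^2/2$ and $z^2\sim-\rho$. So $P_-$ leaves it with $\arg\xi=-\pi/16$, in the valley of $e^{2\Theta}$ centred on $\arg\xi=0$. The path $P_+$ leaves with $\arg\xi=-5\pi/16$ or $-\pi/4$, in the valley of $e^{-2\Theta}$ centred on $\arg\xi=-\pi/3$. Watson's lemma gives, for the sum of the two integrals,

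$$\frac13\sum_{j=0,2,4}G_j\,\Gamma\Big(\frac{j+1}3\Big)\big(1+e^{-i\pi(j+1)/3}\big)\epsilon^{j+1}+O(\epsilon^7).$$

The term $j=2$ cancels. Equations (28) and (31) now give

$$S=\frac{e^{i\pi/3}\,\Gamma(\frac13)}{2\sqrt3}\,\epsilon\,\Big[(E+4k)\big(1+O(\epsilon^2)\big)+d_k\,e^{i\pi/3}\epsilon^4+O(\epsilon^6)\Big], \tag{32}$$

where

$$d_k=\frac{\Gamma(\frac23)}{3\,\Gamma(\frac13)}\,E_k(E_k^2-1)(3E_k^2-2).$$

### The remaining Wronskian

Finally we show that $W(Y_{\rm out}^\sharp)\ne0$ for large $\alpha$, uniformly when $|E|\le K$ and $\Re E\ge c$. We follow $\omega=c_-/c_+$ for $Y_{\rm out}$ along the upper side of $0<\rho<1$, where $z$ is negative imaginary.

On this path $p\neq0$, and $\Lambda$ is integrable, uniformly in $E$. At the horizon $p=iE$, $\chi$ is finite, and $e^{\chi\sigma_1/2}(1,i)^t$ is proportional to $(1,0)^t$. Since $R_2/R_1\to0$ for $Y_{\rm out}$, we have $\omega\to0$ there. So $\omega$ obeys (29) with the lower sign and no first term. The exponential has modulus at most one, because $\Re p\geq0$ and $\Re\tau$ decreases towards the horizon.

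The part of the integral that does not contain $\omega$ tends to zero uniformly as $\alpha\to\infty$. To see this, remove pieces at the two ends on which $\int|\Lambda\,dz|$ is small, and integrate by parts on the rest, where $|d\Theta/dz|\ge c\alpha$. Thus $|\omega|\le o(1)+C\sup|\omega|^2$, and continuity from the horizon gives $\omega(0)=o(1)$.

For $Y^\sharp_{\rm out}$ the vector $R(0)$ is therefore proportional to $(1,-i)^t+o(1)$. For $Y_-$ it is proportional to $(1,i)^t+o(1)$. These are independent, as required.

## 6 Results

We can now solve equation (23).

**Theorem 2.** *Fix $k\neq0$ and $K>4|k|$. There are $\delta>0$ and $\alpha_0$ such that the following hold for $\alpha\ge\alpha_0$.*

*(i) For each integer $n\ge\delta\alpha$ there is a simple bound-state energy $E^{(n)}\in Q$ which satisfies*

$$\frac{\alpha(2E^2-1)}{\sqrt{1-E^2}}+2i\alpha E=n-\frac16+\frac i{2\pi}\log\Big[\frac{\Gamma(\frac13)}{2\sqrt3}\Big(\frac3{8\alpha}\Big)^{1/3}(E+4k)\Big]+O(\alpha^{-2/3}). \tag{33}$$

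*The logarithm takes its principal value, and the error is uniform in $n$.*

*(ii) If $k<0$ there is one further simple bound-state energy,*

$$E_*=4|k|-\frac{8\,\Gamma(\frac23)}{3\,\Gamma(\frac13)}\,|k|\,(16k^2-1)(24k^2-1)\,e^{i\pi/3}\Big(\frac3{8\alpha}\Big)^{4/3}+O(\alpha^{-2}). \tag{34}$$

*(iii) There are no other bound-state energies with $\Re E\ge0$ and $|E|\le K$.*

*Proof.* Suppose first that $k<0$, and consider the part of $Q$ in a small fixed disc about $4|k|$. On the lower side of the cut $E>1$ we have $q=i\sqrt{E^2-1}$ and $\eta>0$, so $\nu$ is negative imaginary. Hence $e^{-2\pi i\nu}=O(e^{-c\alpha})$ in this half-disc.

By (32), any root of (23) there has $E+4k=O(\epsilon^4)$. It therefore lies within $O(\epsilon^6)$ of the point $4|k|-d_ke^{i\pi/3}\epsilon^4$. Since $d_k>0$, a disc of radius $C\epsilon^6$ about this point lies strictly below the real axis for large $\alpha$. If $C$ is large enough, Rouché's theorem gives exactly one root in that disc. By (24) it is a simple bound-state energy. This proves (ii), and also (iii) within the half-disc.

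Elsewhere, and for either sign of $k$, $|E+4k|$ is bounded below. Equation (23) is then equivalent to

$$\nu(E)=n+\Delta(E),\qquad n\in\mathbb Z,\qquad \Delta=\frac i{2\pi}\log S. \tag{35}$$

By (32), the branch can be chosen so that $n+\Delta$ is the right side of (33). In particular, $\Delta=-(i/6\pi)\log\alpha+O(1)$.

We need the mapping properties of $\nu$. We have $E=(\eta+1/\eta)/2$, and $Q$ corresponds to $|\eta|<1$ with $0<\varphi\le\pi/2$, where $\varphi=\arg\eta$. From (8),

$$\frac\alpha\nu=\frac i2(\eta^{-3}-\eta^{-1})=\frac{(\sin3\varphi-|\eta|^2\sin\varphi)+i(\cos3\varphi-|\eta|^2\cos\varphi)}{2|\eta|^3}. \tag{36}$$

This map is one-to-one on the open quadrant. Indeed, equal values at distinct points would require $\eta_1^{-2}+(\eta_1\eta_2)^{-1}+\eta_2^{-2}=1$, whereas all three terms have negative imaginary part.

The boundary values of $\nu/\alpha$ form the interval $[-1,0]$, the negative imaginary axis, and the curve $(2E^2-1)/q+2iE$ for $0\le E<1$. They lie at a positive distance from $[\delta,\infty)$, for any $\delta>0$. By (36), $\nu$ is positive on the curve

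$$|\eta|^2=\frac{\cos3\varphi}{\cos\varphi},\qquad 0<\varphi<\frac\pi6. \tag{37}$$

The image of $\nu/\alpha$ therefore contains a neighbourhood of $[\delta,\infty)$ of fixed width. If the width is small enough, its preimage is bounded and stays away from the imaginary axis and from $4|k|$. The estimates of Section 5 apply there, with a larger $K$ if necessary.

For $n\ge\delta\alpha$ we may thus use $\nu$ as a coordinate on the disc $|\nu-n|\le\log\alpha$. On this disc $|\Delta|<\log\alpha$, so by Rouché's theorem (35) has exactly one root in it. Equation (24) then proves (i).

Finally, choose $\delta$ so that $|\nu|\ge2\delta\alpha$ for $E\in Q$ with $|E|\le K$. Any bound-state energy in this set and outside the half-disc satisfies (35), and so has $\Im\nu<0$. By (36) this forces $\varphi<\pi/6$, and hence $\Re\nu>0$. For large $\alpha$ it follows that $n\ge\delta\alpha$ and $|\nu-n|<\log\alpha$. The energy is therefore $E^{(n)}$, which proves (iii). ∎

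The levels of part (i) condense on the curve (37), which is independent of $k$, and they accumulate at $E=1$ as $n\to\infty$. By (9), $|d\nu/dE|\ge c\alpha$ along the ladder. Dropping the error term in (33) thus changes each energy by $O(\alpha^{-5/3})$, which is much smaller than the spacing $1/\alpha$ of the levels away from threshold. Near threshold the spectrum is hydrogenic, with an effective principal quantum number $n-2i\alpha+O(\log\alpha)$.

Conditions which equate $\nu$ to an integer plus a constant have been proposed for scalar fields by truncating a Heun series. They do not in general give bound states, as Ferreira and Castro have stressed [15]. Equation (33) shows that for the Dirac field such a rule gives the correct limiting curve, but misses an imaginary shift of $\nu$ which grows like $\log\alpha$.

The state of part (ii) lies away from this curve, just below the continuum. In the $S_{1/2}$ channel, equation (34) gives

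$$E_*\approx4-126\,e^{i\pi/3}\alpha^{-4/3}.$$

Its lifetime is of order $\alpha^{4/3}$, which exceeds the light-crossing time of the hole by a factor of order $\alpha^{1/3}$. Nothing of this kind is suggested by the calculations for $\alpha\le6$, in which the decay rates grow with the coupling [4].

The mechanism can be read from (26). At strong coupling an infalling wave is reflected only through the term $\Lambda$ near $r=0$, and the two contributions to $\Lambda(0)$ cancel at $E=-4k$. Equation (34) shows that the exact zero of the reflection amplitude is displaced into the lower half-plane, where a purely infalling wave is normalizable. The state is correspondingly extended, with a decay length $1/\Re q$ of order $\alpha^{4/3}$.

## 7 Conclusions

The generalized eigenvalue approach of [5] can be made rigorous at every coupling by working outside the horizon, with the operators (6) and a Laguerre basis. The roots then converge to all of the bound-state energies and have no other finite limit off the continuum. Charge-conjugate roots have equal decay rates at every order. In the strong-coupling limit at fixed $k$, the spectrum in any bounded region is given explicitly by (33) and (34).

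The results have some limits. Theorem 1 is not uniform in $\alpha$, and it gives no monotone bounds of Hylleraas–Undheim type. We have not evaluated $\alpha_0$ or the constants in the error terms of Theorem 2. That theorem does not cover levels whose energy grows with $\alpha$, or values of $k$ that grow with $\alpha$.

The extra state occurs for the same sign of $k$ as the nodeless hydrogenic levels $1S_{1/2},2P_{3/2},\dots$, which have no partner of opposite $k$. This suggests that it is the continuation of these levels to strong coupling, but we have not proved this.
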